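\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\A}{\mathbb{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bJ}{\mathbb{J}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\KGL}{\mathrm{KGL}}
\newcommand{\kgl}{\mathrm{kgl}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Cor}{Cor}
\DeclareMathOperator{\ch}{ch}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

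\begin{document}

\title[Primitive Euler systems]{Primitive Euler Systems in the $K$-theory of Drinfeld Modular Schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kondo and Yasuda proved norm relations for certain products of $d$ units in the motivic cohomology of Drinfeld modular schemes of rank $d$. They left the case of integral $K$-theory open. We show that their element is $(q_\infty^d-1)^d$ times an explicit symbol, and that this symbol satisfies the norm relations with integral coefficients, both in motivic cohomology and in algebraic $K$-theory. The relations hold for an arbitrary change of level, and the primes at which the level changes need not be inverted. At all sufficiently large levels the symbol generates a direct summand isomorphic to $\Z$, so no further division is possible.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Euler systems of Siegel units}
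The aim of this paper is to find the optimal integral form of the Euler system of Kondo and Yasuda. As in their work, an Euler system means a family of classes indexed by levels, in which the norm of one class is obtained from another by applying a local $L$-factor written in Hecke operators. The models are the cyclotomic units for $\GL_1$ and the Beilinson--Kato elements \cite{Ka} for $\GL_2$.

For $\GL_d$ over a function field, Kondo and Yasuda first constructed such classes in the rational $K$-theory of Drinfeld modular varieties (see \cite{KY3}). The main theorem of \cite{KY1} (Theorem 1.1 there, in the sharper form of \S5.4) gives the norm relations in the integral motivic cohomology of Drinfeld modular schemes. Two limitations are pointed out in \cite[\S5.4]{KY1}. First, the units are defined only up to roots of unity, so their product has to be multiplied by $q_\infty^d-1$. Second, the proof does not apply to integral $K$-theory. Indeed, its axioms require $f_*f^*=\deg f$, whereas in $K$-theory $f_*f^*$ is multiplication by $[f_*\cO]$.

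We remove both limitations and determine the exact divisibility of the classes. The result is stated in Section~\ref{sec:statement}. The method and its sources are described in Section~\ref{sec:method}.

\subsection{The theorem on Drinfeld modular schemes}\label{sec:statement}

\subsubsection{}
Let $F$ be a global function field of characteristic $p$ with constant field $\F_q$. Fix a place $\infty$, with valuation $\nu$ and residue field $\F_\infty$ of order $q_\infty$, and fix a uniformizer $\varpi$ of $F_\infty$. Let $A\subset F$ be the ring of functions regular away from $\infty$. A prime means a maximal ideal $\wp$ of $A$; we write $k_\wp=A/\wp$ and $q_\wp=|k_\wp|$. Fix $d\ge1$ and a nonempty open subscheme $U\subset\Spec A$, and set
\[
Q=q_\infty^d,\qquad w=Q-1 .
\]

An element of a torsion $A$-module is called \emph{$U$-invertible} if it is not killed by a power of a prime in $U$. A \emph{level} is a finite $A$-module $N$ with a tuple $b=(b_1,\dots,b_d)$ of $U$-invertible elements that generate $N$. Drinfeld modules of rank $d$ over $U$-schemes with a structure $\psi$ of level $N$ are then classified by a regular affine scheme $\cM_N$ of dimension $d$ \cite[Prop.~4.2.1]{KY2}. The condition on $b_i$ ensures that $\psi(b_i)$ does not meet the zero section.

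\subsubsection{}
Let $\cH(S)$ denote either $K_d(S)$ or $H^d(S,\Z(d))$. Choose a local coordinate on the universal Drinfeld module. Let $x_i$ be the coordinate of $\psi(b_i)$, and let $\Delta$ be the discriminant (Lemma~\ref{lem:disc}). For $A=\F_q[t]$ and $\varpi=1/t$, it is the leading coefficient of $\phi_t$. The units $\Delta x_1^w$ and $x_i/x_1$ do not depend on the coordinate. Our element is the symbol
\[
z_{N,b}=\Bigl\{-\Delta x_1^{w},\,-\frac{x_2}{x_1},\,\dots,\,-\frac{x_d}{x_1}\Bigr\}\in\cH(\cM_N).
\]
The element of \cite[\S5.4]{KY1} is
\[
\kappa_{N,b}=w\,\{\theta_1(x_1),\dots,\theta_d(x_d)\},
\]
where the $\theta_i$ are pre-theta functions (see Section~\ref{sec:kappa}).

\subsubsection{}
A surjection $N\to N'$ with kernel $N''$ gives a finite flat morphism $m\colon\cM_N\to\cM_{N'}$, by dividing the Drinfeld module by $\psi(N'')$. For a prime $\wp$ set $e_\wp(N)=d-\dim_{k_\wp}N/\wp N$. For $0\le j\le e_\wp(N)$ there are two morphisms
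\[
r,\,m\colon\ \cM_{N\oplus k_\wp^j}/\GL_j(k_\wp)\longrightarrow\cM_N .
\]
Here $r$ forgets the summand $k_\wp^j$ and $m$ divides by it. Their source is regular (\cite{KY2}; we recover this in Section~\ref{sec:descend}). The Hecke operators of \cite{KY1} and the local factor on $\cH(\cM_N)$ are
\[
T_{\wp,j}=m_*r^*,\qquad P_\wp=\sum_{j=0}^{e_\wp(N)}(-1)^jq_\wp^{j(j-1)/2}\,T_{\wp,j}.
\]
For a finite set $\Sigma$ of primes, $P_\Sigma$ is the product of the $P_\wp$ for $\wp\in\Sigma$, taken in any order.

\begin{thm}\label{thm:main}
The following statements hold both in $K$-theory and in motivic cohomology, with integral coefficients.
\begin{enumerate}
\item Let $(N,b)$ and $(N',b')$ be levels, and let $N\to N'$ be a homomorphism that sends $b$ to $b'$, with kernel $N''$. For every finite set $\Sigma\supset\Supp N''$ of primes,
\[
m_*\bigl(P_\Sigma\,z_{N,b}\bigr)=P_\Sigma\,z_{N',b'} .
\]
\item For every level, $\kappa_{N,b}=(q_\infty^d-1)^d\,z_{N,b}$.
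\item There is a constant $c(A)$ with the following property. If $N=\bigoplus_iAb_i$ and $|Ab_i|\ge c(A)$ for all $i$, then some homomorphism $\cH(\cM_N)\to\Z$ sends $z_{N,b}$ to $1$.
\end{enumerate}
\end{thm}

\subsubsection{}
Note that $P_\wp$ is the identity on $\cH(\cM_N)$ when $e_\wp(N)=0$. Hence (1) contains the two relations
\begin{align*}
m_*z_{N,b}&=z_{N',b'}&&\text{if $e_\wp(N')=0$ for all $\wp\in\Supp N''$},\\
m_*z_{N,b}&=P_\wp\,z_{N',b'}&&\text{if $\Supp N''\subset\{\wp\}$ and $e_\wp(N)=0$}.
\end{align*}
The theorem of Kondo and Yasuda consists of these two relations multiplied by $w^d$, in motivic cohomology, for $N=\bigoplus Ab_i$ and $N'=\bigoplus Ab_i'$. (The $b_i$ are taken to be generators, as in the abstract theorem of \cite[\S3.3]{KY1} from which it is deduced.) At the levels in (3), the integers that divide $\kappa_{N,b}$, even modulo torsion, are exactly the divisors of $w^d$.

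\subsection{The distribution of symbols}\label{sec:method}
Trivializing the discriminant gives an \'etale covering $Y_N\to\cM_N$ of degree $w$. On $Y_N$ the torsion points $x_i$ are themselves units, and $z_{N,b}$ is the norm of $\{x_1,\dots,x_d\}$. We show that symbols of torsion points extend to an integral distribution (Theorem~\ref{thm:dist}). This is a map from Schwartz--Bruhat functions to motivic cohomology, defined at finite level and compatible with all pullbacks and norms. The norm relations then become identities between functions.

To pass to $K$-theory, we use that the modular schemes are affine of dimension $d$ over a finite field. For such schemes we construct a map $H^d(S,\Z(d))\to K_d(S)$. It commutes with the norm along any morphism whose relative tangent class is torsion. The morphisms in the modular tower have this property, even where they are wildly ramified.

Several ingredients are due to others. Normalization by a sign is due to Hayes \cite{Ha}, and for $d=1$ our elements are, up to sign, his units. In arbitrary rank, the canonical discriminant and the distribution property of $\Delta x^w$ were obtained analytically by Gekeler \cite{Ge}. The derivation of norm relations from identities between Schwartz--Bruhat functions appears in Colmez \cite{Co} and Grigorov \cite{Gr}. As explained in \cite[\S5.3]{KY1}, it applies directly when the target satisfies Galois descent, which integral motivic cohomology and $K$-theory do not. An integral parametrization by such functions at finite level was given by Shah \cite{Sh} for Eisenstein classes on Siegel modular varieties. The weight argument in Lemma~\ref{lem:vanish} is of the kind used for Kato's conjecture in \cite{JS}.

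\subsection{Organization}
Section~\ref{sec:K} compares motivic cohomology with $K$-theory and does not involve Drinfeld modules. Section~\ref{sec:tower} describes the modular tower, and Section~\ref{sec:dist} constructs the distribution. Parts (1) and (2) of Theorem~\ref{thm:main} are proved in Section~\ref{sec:norm}, and part (3) in Section~\ref{sec:prim}. Section~\ref{sec:remark} shows that the distribution can fail to lift to $K_n$ when $n<d$.

\section{Generalities on $K$-theory over a finite field}\label{sec:K}

In this section $S$ and $S'$ are smooth affine equidimensional schemes over $\F_q$. The goal is Proposition~\ref{prop:rho}, which carries identities from motivic cohomology to $K$-theory.

\subsection{Statement}
Units $u_1,\dots,u_n$ on $S$ have a symbol $\{u_1,\dots,u_n\}$ in $K_n(S)$ and in $H^n(S,\Z(n))$. Symbols are multilinear and anticommutative, and $\{u,u\}=\{u,-1\}$. For a finite flat morphism $f$, the map $f_*$ is Quillen's transfer in $K$-theory. In motivic cohomology it is the action of the transposed graph of $f$, as in \cite{KY1}.

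\begin{defn}
A finite flat morphism $f\colon S'\to S$ is \emph{balanced} if $[\Omega_{S'/\F_q}]=f^*[\Omega_{S/\F_q}]$ in $K_0(S')\otimes\Q$.
\end{defn}

\begin{prop}\label{prop:rho}
Let $n\ge1$. For the schemes $S$ with $\dim S\le n$ there are homomorphisms
\[
\rho\colon H^n(S,\Z(n))\to K_n(S)
\]
that preserve symbols, commute with pullbacks, and commute with pushforwards along balanced morphisms.
\end{prop}

For the proof we need a vanishing statement.

\begin{lem}\label{lem:vanish}
If $\dim S\le n$, then $H^a(S,\Q/\Z(b))=0$ for all $a>n$ and $b>n$.
\end{lem}

\begin{proof}
By \cite{GL}, the complex $\Z/p^s(b)$ is a shift of $W_s\Omega^b_{\log}$. This sheaf is zero since $b>\dim S$.

Let $\ell\ne p$ be a prime number. By the Beilinson--Lichtenbaum theorem \cite{Vo}, we have $\Z/\ell^s(b)\simeq\tau_{\le b}R\epsilon_*\mu_{\ell^s}^{\otimes b}$, where $\epsilon$ maps the \'etale site to the Zariski site. By Artin's vanishing theorem, every affine open subscheme of $S$ has $\ell$-cohomological dimension at most $n+1\le b$. So the truncation has no effect, and motivic and \'etale cohomology agree in weight $b$. It remains to treat $a=n+1$ and $\dim S=n$.

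Write $\bar S$ for the base change to $\overline{\F}_q$. The group in question consists of the Frobenius coinvariants of $H^n(\bar S,\Q_\ell/\Z_\ell(b))$. Since $H^{n+1}(\bar S,\Z_\ell)=0$, it is a quotient of the coinvariants of $H^n(\bar S,\Q_\ell(b))$. The weights of this space are at most $2n-2b<0$ by \cite[\S3.3]{De}, so its coinvariants vanish.
\end{proof}

\subsection{Effective $K$-theory}
Let $\KGL$ and $H\Z$ be the motivic spectra over $\F_q$ with $\KGL^{a,b}(S)=K_{2b-a}(S)$ and $H\Z^{a,b}(S)=H^a(S,\Z(b))$. Let $\kgl=f_0\KGL$ be the effective cover. We use the following known facts.

\begin{enumerate}
\item[(K1)] The spectrum $\kgl$ is an oriented ring spectrum. The maps $\kgl\to\KGL$ and $\varepsilon\colon\kgl\to s_0\KGL=H\Z$ preserve products and orientations. The fiber of $\varepsilon$ is $f_1\KGL=\Sigma^{2,1}\kgl$, and $\kgl^{a,b}(S)=0$ for $a>b+\dim S$. See \cite{Le}.
\item[(K2)] The Chern character is an isomorphism of ring spectra
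\[
\ch=(\ch_i)_i\colon\KGL_\Q\to\bigoplus_{i\in\Z}\Sigma^{2i,i}H\Q
\]
(see \cite{Ri}). It therefore identifies $(f_1\KGL)_\Q$ with the sum over $i\ge1$.
\item[(K3)] Oriented ring spectra have Gysin maps for projective morphisms of smooth schemes. These commute with ring maps that preserve the orientation, and $\ch(f_*y)=f_*(\mathrm{td}(T_f)\ch(y))$, where $T_f$ is the virtual tangent bundle. On $\KGL$ they are Quillen's transfers. See \cite{D2,Pa}. On $H\Z$, the Gysin map of a finite flat morphism is the action of its transposed graph \cite[Prop.~7.1]{D1}.
\end{enumerate}

\begin{proof}[Proof of Proposition~\ref{prop:rho}]
Let $a,b>n$. By (K1) and Lemma~\ref{lem:vanish}, the map
\[
\kgl^{a+2,b+1}(S;\Q/\Z)\to\kgl^{a,b}(S;\Q/\Z)
\]
is surjective. Iterating until the vanishing range of (K1) is reached, we obtain $\kgl^{a,b}(S;\Q/\Z)=0$.

Consider the map
\[
\sigma=(\varepsilon,(\ch_i)_{i\ge1})\colon\kgl\to H\Z\oplus\bigoplus_{i\ge1}\Sigma^{2i,i}H\Q
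\]
of spectra over $H\Z$. By (K2), the induced map of fibers is the rationalization of $\Sigma^{2,1}\kgl$. So the cofiber of $\sigma$ is $\Sigma^{2,1}\kgl$ with coefficients in $\Q/\Z$. Its groups in bidegrees $(n-1,n)$ and $(n,n)$ are $\kgl^{n+1,n+1}(S;\Q/\Z)$ and $\kgl^{n+2,n+1}(S;\Q/\Z)$, and both vanish. Hence
\[
\sigma\colon\kgl^{n,n}(S)\xrightarrow{\ \cong\ }H^n(S,\Z(n))\oplus\bigoplus_{i\ge1}H^{n+2i}(S,\Q(n+i)).
\]
Define $\rho(x)$ to be the image of $\sigma^{-1}(x,0)$ in $\KGL^{n,n}(S)=K_n(S)$.

The map $\sigma$ commutes with pullbacks. If $f$ is balanced, then $\mathrm{td}(T_f)=1$, so $\sigma$ commutes with $f_*$ by (K3). The same then holds for $\rho$.

Units $u_1,\dots,u_n$ define a map $S_+\to\Gm^{\wedge n}$, hence a class of bidegree $(n,n)$ for the sphere spectrum. Its images in $\KGL$ and $H\Z$ are the symbols, up to signs that depend only on $n$. Its image in $\kgl$ is killed by $\ch_i$ for $i\ge1$, because $\ch$ preserves the unit. After absorbing the sign into $\rho$, we see that $\rho$ preserves symbols.
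\end{proof}

\section{Normalized Drinfeld modules and finite adeles}\label{sec:tower}

We introduce a tower of moduli schemes on which torsion points are functions. We then show that the morphisms occurring in the norm relations are balanced.

\subsection{The discriminant}
Locally on the base, a Drinfeld module of rank $d$ has a coordinate $X$ in which each nonzero $a\in A$ acts by an additive polynomial $\phi_a$ of degree $Q^{-\nu(a)}$ with invertible leading coefficient. Such a coordinate is unique up to a unit \cite[\S5]{Dr}, and we use no others.

Call a nonzero $a\in A$ \emph{positive} if $a\varpi^{-\nu(a)}\equiv1\bmod\varpi$. By Riemann--Roch, the monoid $D=\{-\nu(a):a\text{ positive}\}$ contains all large integers. Every element of $A$ is a difference of two positive elements.

\begin{lem}[cf.\ \cite{Ge}]\label{lem:disc}
There is a unique unit $\Delta$ such that $\phi_a$ has leading coefficient $\Delta^{(Q^s-1)/w}$ whenever $a$ is positive and $s=-\nu(a)$. The function $\Delta X^w$ is independent of the coordinate.
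\end{lem}

\begin{proof}
The difference of two positive elements with the same $s$ has a pole of smaller order. So the leading coefficient $\ell_s$ depends only on $s\in D$, and $\ell_{s+t}=\ell_s\ell_t^{Q^s}$. For large $s$, it follows that $\ell_{s+1}/\ell_s^Q$ is unchanged when we add an element of $D$ to $s$. Hence it is a unit $\Delta$ independent of large $s$.

Put $u_s=\ell_s\Delta^{-(Q^s-1)/w}$. Then $u_{s+1}=u_s^Q$ for large $s$. For $t\in D$ and large $s$ we get $u_s^{Q^t}=u_{t+s}=u_tu_s^{Q^t}$, so $u_t=1$. Uniqueness follows from $\Delta=\ell_{s+1}/\ell_s^Q$. Replacing $X$ by $cX$ multiplies $\ell_s$ by $c^{1-Q^s}$, hence $\Delta$ by $c^{-w}$.
\end{proof}

\subsection{The schemes $Y_N$}\label{sec:YN}
A \emph{normalized} Drinfeld module is a Drinfeld module together with a coordinate in which $\Delta=1$. Equivalently, $\phi_a$ is monic for all positive $a$. The target of a monic isogeny from a normalized module is again normalized.

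Let $N$ be any finite $A$-module generated by $d$ elements, possibly $0$. Recall that a structure of level $N$ is a homomorphism $\psi$ from $N$ to the module of sections such that $\sum_{av=0}[\psi(v)]$ is a subscheme of $\ker\phi_a$ for every nonzero $a$ \cite[Def.~4.1.1]{KY2}. Let $Y_N$ be the affine $A$-scheme of normalized modules with such a structure. The $A$-algebra $\cO(Y_0)$ is generated by the coefficients of the $\phi_a$. The $\cO(Y_0)$-algebra $\cO(Y_N)$ is finite and is generated by the $\psi(v)$.

We use the following result of \cite[\S5]{Dr} and \cite[Prop.~4.2.1 and its proof]{KY2}: if $|\Supp N|\ge2$ or $\Supp N\not\subset U$, then $\cM_N$ is a regular affine scheme of pure dimension $d$, flat over $U$. In this case Lemma~\ref{lem:disc} shows that
\[
\pi\colon Y_N|_U\to\cM_N
\]
is a $\mu_w$-torsor. In general we can add an auxiliary level structure locally on $\Spec A$, which gives an \'etale covering. Thus every $Y_N$ is regular of pure dimension $d$ and flat over $A$.

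\subsection{The action of $\GL_d$ of the finite adeles}

\subsubsection{}
Let $\widehat A$ be the profinite completion of $A$. Let $M=\widehat A^d$, with standard basis $\be_1,\dots,\be_d$. Put $V=M\otimes_AF$ and $G=\GL_d(\widehat A\otimes_AF)$. A \emph{lattice} is a compact open $\widehat A$-submodule of $V$; it is free of rank $d$. For lattices $L\subset L'$ set
\[
\bK(L,L')=\{g\in\GL(L'):(g-1)L'\subset L\}\subset\GL(L).
\]
We shall often use the following consequence of the uniqueness of projective covers.
\begin{itemize}
\item[$(*)$] Two surjections from a lattice $L$ onto a finite module differ by an element of $\GL(L)$. Dually, so do two embeddings of a finite module in $V/L$.
\end{itemize}

\subsubsection{}
Let $R=\varinjlim_I\cO(Y_{I^{-1}M/M})$, where $I$ runs over the nonzero ideals. Over $R\otimes_AF$ we have the universal normalized module $\phi$ with an isomorphism $\psi$ from $V/M$ onto its torsion. Given a lattice $L$, choose a positive $a$ with $aM\subset L$ and put
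\[
h(X)=\prod_{u\in L/aM}\bigl(X-\psi(u/a)\bigr),\qquad x(v,L)=h(\psi(v/a))\in R\quad(v\in V).
\]
Let $\phi^L$ be the target of the isogeny $h$. For positive $a'$, the polynomial $\phi_{a'}$ is monic and its roots are the $a'$-torsion points. So $x(v,L)$ and $\phi^L$ do not depend on $a$.

The module $\phi^L$ is normalized, and $x(\cdot,L)$ identifies $V/L$ with its torsion. For $L\subset L'$ there is a monic isogeny $h_{L,L'}\colon\phi^L\to\phi^{L'}$ with
\begin{equation}\label{eq:h}
h_{L,L'}(X)-x(v,L')=\prod_{u\in(v+L')/L}\bigl(X-x(u,L)\bigr)\qquad(v\in V).
\end{equation}
Any family $(\phi^L,x(\cdot,L))_L$ with these properties arises in this way from its member for $L=M$. So $R\otimes_AF$ classifies such families, and $G$ acts on it by
\[
g\phi^L=\phi^{gL},\qquad g\,x(v,L)=x(gv,gL).
\]
By normality, $R$ is the integral closure of $\cO(Y_0)$ in $R\otimes_AF$. For positive $a$, the polynomial $\phi^L_a=h_{L,a^{-1}L}$ has coefficients in $R$. Hence $g\,\cO(Y_0)\subset R$, and $G$ preserves $R$.

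\subsubsection{}
From now on we restrict all rings and schemes to $U$, without changing the notation. For a compact open subgroup $\bK\subset G$ set $Y_\bK=\Spec R^\bK$. If $\bK'\subset g\bK g^{-1}$, then $g\colon R^\bK\to R^{\bK'}$ defines a finite morphism $[g]\colon Y_{\bK'}\to Y_\bK$. If $\bK'$ is normal in $\bK$, then $[1]$ is a $\bK/\bK'$-torsor over a dense open subset of $U$. Both assertions reduce, by conjugation, to the coverings $Y_{I^{-1}M/M}\to Y_0$.

The pair $(\phi^L,x(\cdot,L))$ gives an identification
\begin{equation}\label{eq:ident}
Y_{\bK(L,L')}=Y_{L'/L}.
\end{equation}
Indeed, the generic fibers agree by $(*)$, and both sides are the normalization of $Y_0$ in the generic fiber.

\subsubsection{}\label{sec:J}
Let $L\subset L'$ and $N=L'/L$. Suppose that $L_1'\subset L'$ is a lattice with $L'/L_1'\cong k_\wp^j$ and $L_1'+L=L'$. Put $L_1=L\cap L_1'$. Then
\[
L'/L_1=L_1'/L_1\oplus L/L_1\cong N\oplus k_\wp^j.
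\]
Let $\bJ$ be the stabilizer of $L_1'$ in $\bK(L,L')$. By $(*)$ we have $\bJ/\bK(L_1,L')=\mathrm{Aut}(L/L_1)$. Therefore
\[
Y_\bJ=Y_{N\oplus k_\wp^j}/\GL_j(k_\wp).
\]

\subsection{Admissible subgroups}
Call $\bK$ \emph{regular} if $Y_\bK$ is regular, that is, smooth over $\F_q$. In that case let $\omega_\bK\in K_0(R)\otimes\Q$ be the pullback of $[\Omega_{Y_\bK/\F_q}]$.

\begin{defn}
The subgroup $\bK$ is \emph{admissible} if it is regular and $\omega_\bK=\omega_{\GL(M)}$.
\end{defn}

If $\bK'\subset\bK$ are regular, then $f=[1]$ is finite flat. The map $f^*$ is injective on $K_0\otimes\Q$, because $[f_*\cO]$ is invertible in $K_0(Y_\bK)\otimes\Q$. Regular subgroups are cofinal by \eqref{eq:ident}, so $K_0(Y_\bK)\otimes\Q$ injects into $K_0(R)\otimes\Q$. It follows that \emph{if $\bK'\subset\bK$ are admissible, then $Y_{\bK'}\to Y_\bK$ is balanced}.

\begin{prop}\label{prop:adm}
The groups $\bK(L,L')$ and the groups $\bJ$ of Section~\ref{sec:J} are admissible. Any compact open subgroup is admissible once $U$ is small enough.
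\end{prop}

\begin{proof}
Call an extension $B\subset B'$ \emph{simple} if $B'\cong B[X]/(P)$ with $P$ monic. If moreover $B$ and $B'$ are smooth over $\F_q$, the conormal sequence shows that $[\Omega_{B'}]$ is the pullback of $[\Omega_B]$.

For submodules $N_0\subset N_0+Av$ of $L'/L$, the $\cO(Y_{N_0})$-algebra $\cO(Y_{N_0+Av})$ is finite flat of constant rank and is generated by $\psi(v)$. It is therefore simple. By induction,
\begin{equation}\label{eq:omega}
\omega_{\bK(L,L')}=\omega_{\GL(L)}.
\end{equation}

Next consider $\bJ$. Choose a basis $v_1,\dots,v_j$ of $L/L_1$, and let $W_i$ be the span of $v_1,\dots,v_i$. Put $B_0=R^\bJ$ and $B_i=B_{i-1}[x(v_i,L_1)]$. The ring $B_0$ contains the coefficients of $\phi^{L_1}$ and of $h_{L_1,L}$, and the elements $x(v,L_1)$ for $v\in L_1'$. Hence $B_j=R^{\bK(L_1,L')}$. The element $x(v_i,L_1)$ is a root of
\[
h_{L_1,L}(X)\Big/\prod_{v\in W_{i-1}}\bigl(X-x(v,L_1)\bigr)\in B_{i-1}[X],
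\]
a monic polynomial of degree $q_\wp^j-q_\wp^{i-1}$. So the $B_0$-module $B_j$ is generated by $\prod_i(q_\wp^j-q_\wp^{i-1})=|\GL_j(k_\wp)|$ monomials. This number is its rank at every generic point of the reduced ring $B_0$. Thus the monomials form a basis, and each extension $B_{i-1}\subset B_i$ is simple. Since $B_j$ is regular, so are all the $B_i$, by faithfully flat descent. With \eqref{eq:omega}, we find that $\bJ$ is regular and $\omega_\bJ=\omega_{\GL(L_1)}$.

Apply this with $L'=L$. For $\wp L\subset L_1\subset L$ we get $\omega_{\GL(L)\cap\GL(L_1)}=\omega_{\GL(L_1)}$. The pair $L\subset\wp^{-1}L_1$ has the same stabilizer, so this class also equals $\omega_{\GL(L)}$. Any two lattices are joined by a chain of such pairs. Hence $\omega_{\GL(L)}$ is independent of $L$, which proves the first assertion.

Finally, any $\bK$ lies in some $\GL(L)$, and $Y_\bK\to Y_{\GL(L)}$ is \'etale when $U$ is small.
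\end{proof}

\section{The distribution of symbols}\label{sec:dist}

Cohomology classes need not descend along a Galois covering, but finite correspondences do. We use this to attach a class at finite level to each invariant Schwartz--Bruhat function.

\subsection{Statement}
Let $V^*$ be the complement in $V$ of the union of the local factors $V_\wp$ for $\wp\in U$. A coset $v+L$ lies in $V^*$ if and only if $v\bmod L$ is $U$-invertible. In that case $x(v,L)\in R^\times$, because a level structure in characteristic $\wp$ has $\wp$-primary kernel.

For $n\ge1$, let $\cS_n$ be the group of locally constant functions $\Phi\colon V^n\to\Z$ with compact support in $(V^*)^n$. The group $G$ acts by $(g\Phi)(v)=\Phi(g^{-1}v)$. We write $\one_E$ for the characteristic function of $E$.

\begin{thm}\label{thm:dist}
For the regular subgroups $\bK$ there are homomorphisms $\zeta_\bK\colon\cS_n^\bK\to H^n(Y_\bK,\Z(n))$ with the following properties.
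\begin{enumerate}
\item[(a)] If $\Phi=\one_{\prod_i(v_i+L)}$ lies in $\cS_n^\bK$, then $\zeta_\bK(\Phi)=\{x(v_1,L),\dots,x(v_n,L)\}$.
\item[(b)] If $\bK'\subset g\bK g^{-1}$, then $[g]^*\zeta_\bK(\Phi)=\zeta_{\bK'}(g\Phi)$.
\item[(c)] If $\bK'\subset\bK$, then $[1]_*\zeta_{\bK'}(\Phi)=\zeta_\bK\bigl(\sum_{k\in\bK/\bK'}k\Phi\bigr)$.
\end{enumerate}
If $n\ge d$, the same holds with values in $K_n(Y_\bK)$, for the admissible subgroups.
\end{thm}

\subsection{Descent of correspondences}
Write $\Cor$ for finite correspondences over $\F_q$, as in \cite{MVW}. Set $\mathcal Z=\varinjlim_\bK\Cor(Y_\bK,\Gm^n)$, where $\bK$ runs over the regular subgroups. This is a $G$-module. A point $y\in(R^\times)^n$ has a graph $[y]\in\mathcal Z$, and $g[y]=[gy]$.

\begin{lem}\label{lem:descent}
For regular $\bK$ we have $\Cor(Y_\bK,\Gm^n)=\mathcal Z^\bK$. For regular $\bK'\subset\bK$, composition with the transposed graph of $Y_{\bK'}\to Y_\bK$ is $\sum_{k\in\bK/\bK'}k$. The same holds with $Y_\bK\times\A^1$ in place of $Y_\bK$.
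\end{lem}

\begin{proof}
The regular normal subgroups $\bK''$ of $\bK$ are cofinal, since $\bK$ normalizes $\bK(IL,L)$ when it stabilizes $L$. Over a dense open subset of $Y_\bK$, the covering $Y_{\bK''}\to Y_\bK$ is \'etale and Galois. There the assertions hold, because $\Cor(-,\Gm^n)$ is an \'etale sheaf \cite[Lemma 6.2]{MVW}.

A finite correspondence is determined by its restriction to a dense open subset. So we only need to check that the generic descent of an invariant correspondence on $Y_{\bK''}$ extends to $Y_\bK$. The closure of its support is the image of the original support under the finite morphism $Y_{\bK''}\times\Gm^n\to Y_\bK\times\Gm^n$. Hence it is finite over $Y_\bK$. The proof for $Y_\bK\times\A^1$ is identical.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:dist}}

\subsubsection{}
Let $\Phi\in\cS_n^\bK$. Choose a $\bK$-stable lattice $L$ such that $\Phi$ is invariant under translation by $L^n$, and set
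\[
Z_L(\Phi)=\sum_{v\in(V/L)^n}\Phi(v)\,\bigl[x(v_1,L),\dots,x(v_n,L)\bigr]\in\mathcal Z .
\]
We have $gZ_L(\Phi)=Z_{gL}(g\Phi)$. So $Z_L(\Phi)\in\Cor(Y_\bK,\Gm^n)$ by Lemma~\ref{lem:descent}. With $X_1,\dots,X_n$ the coordinates of $\Gm^n$, define
\[
\zeta_\bK(\Phi)=Z_L(\Phi)^*\{X_1,\dots,X_n\}\in H^n(Y_\bK,\Z(n)).
\]

\subsubsection{}
We show that this does not depend on $L$. We use an equivariant form of the standard homotopy between monic polynomials with the same constant term (cf.\ \cite[Lecture 4]{MVW}).

It suffices to compare two choices $L\subset L'$. Put $k=[L':L]$ and $h=h_{L,L'}\in R^\bK[X]$, and let $\tau$ be the coordinate of $\A^1$. For $y\in R^\times$ set
\[
H_y(X)=(1-\tau)\bigl(h(X)-y\bigr)+\tau\,(X-1)^{k-1}(X-y).
\]
This polynomial is monic of degree $k$ in $X$. Since $k$ is a power of $p$, we have $(-1)^{k-1}=1$ in $R$, so its constant term is the unit $-y$. For $v$ with $\Phi(v)\ne0$, put $y_i=x(v_i,L')$. The equations $H_{y_i}(X_i)=0$ for $1\le i\le n$ define a subscheme $E_v$ of $\Spec R\times\A^1\times\Gm^n$ that is finite flat over $\Spec R\times\A^1$. It is defined at some regular level.

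The cycle $\sum_{v\in(V/L')^n}\Phi(v)[E_v]$ is $\bK$-invariant. By Lemma~\ref{lem:descent} it belongs to $\Cor(Y_\bK\times\A^1,\Gm^n)$. Its fiber at $\tau=0$ is $Z_L(\Phi)$, by \eqref{eq:h}. Its fiber at $\tau=1$ is
\[
\sum_v\Phi(v)\prod_{i=1}^n\bigl([y_i]+(k-1)[1]\bigr)=\sum_{I\subset\{1,\dots,n\}}(k-1)^{|I|}\,p_I\circ Z_{L'}(\Phi),
\]
where $p_I\colon\Gm^n\to\Gm^n$ replaces the coordinates in $I$ by $1$. We have $p_I^*\{X_1,\dots,X_n\}=0$ unless $I$ is empty. By homotopy invariance, $L$ and $L'$ give the same class.

\subsubsection{}
In (a), the lattice $L$ is $\bK$-stable and $Z_L(\Phi)$ is a graph. Property (b) follows from $gZ_L(\Phi)=Z_{gL}(g\Phi)$. For (c), choose $L$ stable under the larger group $\bK$ and apply Lemma~\ref{lem:descent}.

Finally, let $n\ge d$. For admissible $\bK$ the schemes $Y_\bK$ are smooth affine of dimension $d$, and the morphisms in (c) are balanced. By Proposition~\ref{prop:rho}, the maps $\rho\circ\zeta_\bK$ satisfy (a), (b) and (c) in $K$-theory.\qed

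\section{The norm relations}\label{sec:norm}

In this section $n=d$, and $\zeta_\bK$ takes values in either of the two theories $\cH$. All the subgroups that occur are admissible, by Proposition~\ref{prop:adm}.

\subsection{From $Y_N$ to $\cM_N$}\label{sec:descend}
For a level $(N,b)$ set
\[
\xi_{N,b}=\{\psi(b_1),\dots,\psi(b_d)\}\in\cH(Y_N).
\]
On $\cM_N$ write $\gamma=\Delta x_1^w$ and $y_i=x_i/x_1$.

\begin{lem}\label{lem:z}
We have $\pi_*\xi_{N,b}=z_{N,b}$.
\end{lem}

\begin{proof}
The universal module over $\cM_N$ has a global coordinate $X$ in which $\psi(b_1)=1$. In this coordinate $\psi(b_i)=y_i$ and $\Delta=\gamma$. The coordinate $\beta X$ is normalized exactly when $\beta^w=\gamma$. So $\cO(Y_N)=\cO(\cM_N)[\beta]/(\beta^w-\gamma)$, and
\[
\xi_{N,b}=\{\beta,\beta y_2,\dots,\beta y_d\}=\{\beta,-y_2,\dots,-y_d\}.
\]
The norm of $\beta$ is $(-1)^{w-1}\gamma=-\gamma$, since $w$ is even when $p$ is odd. This is also the transfer of $\beta$ in $K_1$, because $\beta$ acts on the basis $1,\beta,\dots,\beta^{w-1}$ by a monomial matrix. The projection formula gives the result.
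\end{proof}

The morphisms $m$ and $r$, and hence the operators $T_{\wp,j}$, are defined on the schemes $Y_N$ in the same way, using monic isogenies. The scheme $Y_{N\oplus k_\wp^j}/\GL_j(k_\wp)$ is the pullback of $\pi$ along $r$, since taking invariants commutes with flat base change. In particular $\cM_{N\oplus k_\wp^j}/\GL_j(k_\wp)$ is regular, and $\pi_*$ commutes with $r^*$. Since $\pi m=m\pi$, the map $\pi_*$ also commutes with $m_*$, and therefore with $P_\wp$. By Lemma~\ref{lem:z}, it suffices to prove Theorem~\ref{thm:main}(1) for $\xi$ in place of $z$.

\subsection{Proof of Theorem~\ref{thm:main} (1)}
Let $L$ be the kernel of the map $M\to N$ that sends $\be_i$ to $b_i$. Put $\bK=\bK(L,M)$ and $\Phi_L=\one_{\prod_i(\be_i+L)}\in\cS_d^\bK$. Then $Y_\bK=Y_N$ and $\xi_{N,b}=\zeta_\bK(\Phi_L)$.

Both $\bK$ and $\Phi_L$ are products of local factors $\bK_\wp$ and $\Phi_{L,\wp}$. A superscript $\wp$ or $\Sigma$ denotes the part away from these primes. We embed $G_\wp$ in $V_\wp^d$ by $g\mapsto(g\be_i)_i$.

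\begin{lem}\label{lem:hecke}
Let $\Phi\in\cS_d^\bK$ be of the form $\Phi_{L,\wp}\otimes\Phi^\wp$. Then
\[
P_\wp\,\zeta_\bK(\Phi)=\zeta_\bK(\one_{\bK_\wp}\otimes\Phi^\wp).
\]
\end{lem}

\begin{proof}
Let $\mathcal G_j$ be the set of lattices $M_1\subset M$ with $M/M_1\cong k_\wp^j$ and $M_1+L=M$. The image of $L$ in $M/\wp M$ has dimension $e_\wp(N)$, so $\mathcal G_j$ is nonempty exactly for $j\le e_\wp(N)$. The group $\bK_\wp$ acts transitively on $\mathcal G_j$, by $(*)$ applied to the surjections $M\to N\oplus M/M_1$.

Fix $M_1\in\mathcal G_j$ and let $\bJ$ be its stabilizer in $\bK$. By $(*)$ there is $g\in G_\wp$ with $gM=M_1$ and $(g-1)M\subset L$. Then $gL=L\cap M_1$, and $g\be_i\in M_1$ lifts $b_i$. By Section~\ref{sec:J}, the morphisms defining $T_{\wp,j}$ are $r=[g]$ and $m=[1]$, both from $Y_\bJ$ to $Y_\bK$. Moreover $g(\be_i+L)=(\be_i+L)\cap M_1$. Theorem~\ref{thm:dist} now gives
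\[
T_{\wp,j}\,\zeta_\bK(\Phi)=\zeta_\bK\Bigl(\sum_{k\in\bK/\bJ}kg\Phi\Bigr)=\zeta_\bK(n_j\Phi),
\]
where $n_j(v)$ is the number of lattices in $\mathcal G_j$ that contain $v_{1,\wp},\dots,v_{d,\wp}$.

Suppose $\Phi(v)\ne0$. Then the $v_{i,\wp}$ generate $M_\wp$ modulo $L_\wp$, so the condition $M_1+L=M$ is automatic in this count. Let $c\le e_\wp(N)$ be the codimension of their span in $M/\wp M$. Then $n_j(v)$ is the number of subspaces of codimension $j$ in $k_\wp^c$. By Gauss' binomial formula,
\[
\sum_j(-1)^jq_\wp^{j(j-1)/2}n_j(v)=\prod_{i=0}^{c-1}(1-q_\wp^i).
\]
This is $1$ for $c=0$ and $0$ otherwise. Finally, $c=0$ if and only if $(v_{i,\wp})_i\in\bK_\wp$.
\end{proof}

Applying the lemma to the primes of $\Sigma$ in turn, we obtain
\[
P_\Sigma\,\xi_{N,b}=\zeta_\bK\bigl(\one_{\bK_\Sigma}\otimes\Phi_L^\Sigma\bigr).
\]
Let $L'\supset L$ and $\bK'\supset\bK$ correspond to $(N',b')$. They agree with $L$ and $\bK$ away from $\Sigma$, and $m$ is $[1]\colon Y_\bK\to Y_{\bK'}$. The translates of $\bK_\Sigma$ by $\bK'/\bK$ partition $\bK'_\Sigma$. So Theorem~\ref{thm:dist}(c) gives
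\[
m_*\bigl(P_\Sigma\,\xi_{N,b}\bigr)=\zeta_{\bK'}\bigl(\one_{\bK'_\Sigma}\otimes\Phi_{L'}^\Sigma\bigr)=P_\Sigma\,\xi_{N',b'} .
\]
This proves (1).\qed

\subsection{Proof of Theorem~\ref{thm:main} (2)}\label{sec:kappa}
A pre-theta function in the sense of \cite{KY1} is a unit on the complement of the zero section that has order $w$ along that section and is fixed by the norm along every nonzero $\phi_a$. As the base is reduced, it is locally of the form $\Delta'X^w$.

Let $a$ be positive and $s=-\nu(a)$. The norm of $X$ along $\phi_a$ is $X/\Delta^{(Q^s-1)/w}$. So norm invariance says that $(\Delta'/\Delta)^{Q^s-1}=1$. Using two consecutive values of $s$, we get $(\Delta'/\Delta)^w=1$.

Now $w$ kills every symbol that has a $w$-th root of unity, such as $-1$, as an entry. Hence
\[
\kappa_{N,b}=w\{\gamma,\gamma y_2^w,\dots,\gamma y_d^w\}=w\{\gamma,y_2^w,\dots,y_d^w\}=w^d\{\gamma,y_2,\dots,y_d\}=w^dz_{N,b}.
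\]
This proves (2).\qed

\section{Primitivity}\label{sec:prim}

We prove Theorem~\ref{thm:main}(3) by finding two iterated residues of $z_{N,b}$ above $\infty$ that are coprime.

\subsection{A Drinfeld module over a complete field}
Let $\alpha_1=1$, and let $\alpha_2,\dots,\alpha_d$ be indeterminates. Put $k=\F_\infty(\alpha_2,\dots,\alpha_d)$ and $E=k((\varpi))\supset F_\infty$, and extend $\nu$ to $E$. For $a_i\in F_\infty$ we have $\nu(\sum a_i\alpha_i)=\min_i\nu(a_i)$. So $\Lambda=\bigoplus A\alpha_i$ is discrete, and its nonzero elements have valuation at most $0$. By \cite[\S3]{Dr}, the function
\[
\exp(X)=X\prod_{0\ne\lambda\in\Lambda}(1-X/\lambda)
\]
defines a Drinfeld module $\phi$ of rank $d$ over $E$, with $\exp(aX)=\phi_a(\exp X)$.

\begin{lem}\label{lem:coprime}
The valuation $\nu(\Delta)$ of the discriminant of $\phi$ is prime to $w$.
\end{lem}

\begin{proof}
Adjoin a further indeterminate $\alpha_0$ to $k$. If $c\in F_\infty$ has $\nu(c)=-t$, then $\nu(\exp(c\alpha_0))=-f(t)$, where
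\[
f(t)=t+\sum_{0\ne\lambda\in\Lambda}\max(0,t+\nu(\lambda))\in\Z .
\]
The difference $f(t+1)-f(t)$ is the order $o_t$ of the group $\{\lambda\in\Lambda:\nu(\lambda)\ge-t\}$. This is a power of $p$, and $o_{t+1}=Qo_t$ for large $t$ by Riemann--Roch. Hence $f(t)=o_t/w+f_0$ for large $t$, with $f_0$ a constant.

Let $a$ be positive with $s=-\nu(a)>0$. For large $t$, the leading term of $\phi_a$ dominates in $\phi_a(\exp(c\alpha_0))$. So
\[
\frac{Q^s-1}{w}\,\nu(\Delta)=Q^sf(t)-f(t+s)=(Q^s-1)f_0 .
\]
Thus $\nu(\Delta)=wf(t)-o_t$, which is prime to $w$.
\end{proof}

\begin{lem}\label{lem:gen}
There is a constant $c(A)$ such that, for every nonzero ideal $I$ with $|A/I|\ge c(A)$ and for $j=1,2$, some $c\in I^{-1}$ with $\nu(c)=j$ generates $I^{-1}/A$.
\end{lem}

\begin{proof}
By Riemann--Roch there is $C_j>0$ such that $I^{-1}$ has exactly $C_j|A/I|$ elements of valuation $j$, for all but finitely many $I$. By M\"obius inversion, the number of those that generate $I^{-1}/A$ is $C_j|(A/I)^\times|+O(2^{s(I)})$. Here $s(I)$ is the number of primes dividing $I$. The function $|(A/I)^\times|/2^{s(I)}$ is multiplicative and tends to infinity on prime powers, so it tends to infinity.
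\end{proof}

\subsection{Proof of Theorem~\ref{thm:main} (3)}
Let $I_i$ be the annihilator of $b_i$, and let $j\in\{1,2\}$. By Lemma~\ref{lem:gen} we can choose generators $c_i$ of $I_i^{-1}/A$ with $\nu(c_i)=j$. Then $x_i=\exp(c_i\alpha_i)$ defines a structure of level $N$ on $\phi$, hence a point $\Spec E\to\cM_N$.

Since $j>0$, we have $x_i/(c_i\alpha_i)\equiv1\bmod\varpi$. Therefore $\nu(\Delta x_1^w)=\nu(\Delta)+wj$. Also $-x_i/x_1$ is a unit whose residue lies in $\F_\infty^\times\alpha_i$. Pull back to $E$, take the residue for $\nu$, and then take the residues along $\alpha_2=0,\dots,\alpha_d=0$ in turn. In either theory these maps act on symbols as tame symbols. After fixing a sign, we obtain a homomorphism $\partial_j\colon\cH(\cM_N)\to\Z$ with
\[
\partial_j(z_{N,b})=\nu(\Delta)+wj .
\]
By Lemma~\ref{lem:coprime}, the values for $j=1$ and $j=2$ are coprime. So an integral combination of $\partial_1$ and $\partial_2$ sends $z_{N,b}$ to $1$. This completes the proof of Theorem~\ref{thm:main}.\qed

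\section{Remark: $K$-theory below the rank}\label{sec:remark}

This section is not needed for Theorem~\ref{thm:main}. It shows that the bound $n\ge d$ in Theorem~\ref{thm:dist} cannot be replaced by $n\ge d-1$.

\begin{prop}
Let $A=\F_3[t]$, $\varpi=1/t$, $d=2$ and $U=\Spec A[1/t(t-1)]$. There is no family of maps $\zeta_\bK\colon\cS_1^\bK\to K_1(Y_\bK)$, for the admissible $\bK$, that satisfies {\rm(a)}, {\rm(b)} and {\rm(c)}.
\end{prop}

\begin{proof}
Write $\phi_t=tX+uX^3+X^9$. Let $H\subset\mathrm{SL}_2(\F_3)$ be the quaternion group, and let $\chi\colon H\to\{\pm1\}$ be a nontrivial character. Let $\bK_1\subset\GL(M)$ be the inverse image of $H$ under reduction modulo $t-1$. Let $\bK\subset\bK_1$ be the stabilizer of a nonzero $v\in t^{-1}M/M$, and let $\bK'\subset\bK$ be the kernel of $\chi$. These groups are admissible, since their schemes are \'etale over $Y_0$.

Let $\cL$ be the line bundle on $Y_{\bK_1}$ attached to $\chi$, and put $x=x(v,M)$. For the double covering $f\colon Y_{\bK'}\to Y_\bK$ we have $f_*\cO=\cO\oplus\cL$. Properties (a), (b) and (c) would give $f_*f^*\{x\}=2\{x\}$, that is, $\{x\}\cdot([\cL]-1)=0$.

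The covering $Y_\bK\to Y_{\bK_1}$ is defined by $x^8+ux^2+t=0$. Its companion matrix reduces to a monomial matrix by elementary operations, so the transfer of $\{x\}$ is $\{t\}$. Hence $\{t\}\cdot([\cL]-1)=0$ in $K_1(Y_{\bK_1})$.

Both $Y_{\bK_1}$ and $\cL$ extend over $t=0$. Use a basis $y_1,y_2$ of the $(t-1)$-torsion as coordinates, and put $\delta=y_1^3y_2-y_1y_2^3$. The extended scheme is the quotient of $\{\delta\ne0\}\subset\A^2$ by $H$, and $t=1+\delta^2$. Taking the residue at $t=0$ and then the determinant, we find that $\cL$ is trivial on $\{\delta^2=-1\}/H$.

So there is a unit on the curve $\delta=\sqrt{-1}$ over $\overline{\F}_3$ on which $H$ acts by $\chi$. This curve is a smooth plane quartic minus four points at infinity, and $H$ permutes these points transitively. The divisor of the unit is $H$-invariant, has degree $0$ and is supported at infinity. Hence it is zero and the unit is constant. This contradicts $\chi\ne1$.
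\end{proof}

\end{document}
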